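\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wH}{\widetilde H}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{thm}

\title[Coefficients in linear strands]{Coefficients in linear strands of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subject of this article is the size of the scalars needed to write down the linear part of the minimal free resolution of a monomial ideal. Katth\"an conjectured that $0$ and $\pm1$ suffice for the $3$-linear strand. It is proved that this fails in every characteristic other than $2$ and $3$. In fact, no finite set with fewer elements than the prime field suffices, even for edge ideals. In characteristic zero the worst case is determined: for $j\geq 3$, the $j$-linear strands of squarefree ideals in $n$ variables require, and can be written with, integers of size $\exp(\Theta(n^{j-1}))$. Unbounded coefficients are also forced in multigraded resolutions of cubic ideals with linear quotients. When the degree is allowed to vary, ideals with linear quotients require coefficients that are doubly exponential in $n$.
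\end{abstract}

\maketitle

\section{Introduction}

This article is about the scalars that occur in minimal free resolutions of monomial ideals. Let $S$ be a polynomial ring over a field $k$, let $I$ be a monomial ideal, and let $F$ be the minimal free resolution of $S/I$. Erasing all terms of degree at least two from the matrices of $F$ produces a complex $\lin F$, the \emph{linear part} of $F$; see Eisenbud, Fl{\o}ystad, and Schreyer~\cite{EFS}. It is a direct sum of strands. The one that begins with the generators of $I$ of degree $j$ is the \emph{$j$-linear strand}.

The standard explicit minimal resolutions involve no scalars other than $0$ and $\pm1$. This is so for stable ideals, by Eliahou and Kervaire~\cite{EK}, and for ideals with linear quotients and a regular decomposition function, by Herzog and Takayama~\cite{HT}. Horwitz~\cite{Ho} and Chen~\cite{Ch} constructed such resolutions for quadratic ideals with a linear resolution. Katth\"an~\cite{Ka} proved that $0$ and $\pm1$ suffice for the $2$-linear strand of \emph{every} monomial ideal. On the other hand, Reiner and Welker~\cite[\S5]{RW} had found a $4$-linear strand for which they do not. In the last section of \cite{Ka}, Katth\"an conjectures that their example is optimal:

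\smallskip

\emph{The minimal free resolution of any monomial ideal has a basis in which the $3$-linear strand has only the coefficients $0$ and $\pm1$.}

\smallskip

Monomial ideals are defined over the prime field, so this holds trivially in characteristics $2$ and $3$. It fails in all others. Theorem~\ref{thm:sets} contains the following stronger statement:

\smallskip

\emph{Let $j\geq3$, and let $C\subseteq k$ be a finite set with fewer elements than the prime field of $k$. There is an edge ideal whose $j$-linear strand cannot be written with coefficients in $C$.}

\smallskip

The bases considered in \cite{Ka} are multigraded. The result above excludes all bases that are homogeneous for the total degree. For multigraded bases, Example~\ref{ex:eleven} refutes the conjecture with eleven variables. This is the content of Section~\ref{sec:strands}.

One might still hope for small coefficients when the whole resolution is linear. Section~\ref{sec:quotients} deals with ideals with linear quotients. For these the resolution is an iterated mapping cone, and the Betti numbers do not depend on $k$. Theorem~\ref{thm:quotients} shows that in characteristic zero:

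\smallskip

\emph{For each integer $c$ there is a squarefree ideal, generated by cubics and with linear quotients, whose minimal resolution has no multigraded basis with integer coefficients of absolute value at most $c$.}

\smallskip

In Section~\ref{sec:bounds} we find the true size of the coefficients. Let $c_j(n)$ be the least $c$ such that the $j$-linear strand of every squarefree monomial ideal in $n$ variables over $\Q$ can be written with integers of absolute value at most $c$. Katth\"an's theorem says that $c_2(n)\leq1$. Theorem~\ref{thm:bounds} yields
\[
\log c_j(n)=\Theta(n^{j-1})\qquad\text{for each fixed } j\geq3\,.
\]
When $j$ varies, the worst case is doubly exponential in $n$, already among ideals with linear quotients; see Corollary~\ref{cor:double}.

The proofs rest on Katth\"an's description of $\lin F$ by restriction maps in simplicial cohomology, recalled in Remark~\ref{rem:katthan}. The obstruction is a configuration of lines in a single cohomology group, which any basis has to accommodate. The exponent $j-1$ is the one that governs torsion in the homology of simplicial complexes, by work of Kalai~\cite{Kal} and Newman~\cite{Ne}. The idea of packing many doubling steps onto few vertices, used in Construction~\ref{con:W}, appears in \cite{Ne}, where the packing is done by a probabilistic argument. The appendix records the fact about lattices needed for the upper bound.

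\section{Linear strands}
\label{sec:strands}

Throughout, $S=k[x_v\mid v\in V]$ for a finite set $V$, and $\mm$ is the ideal generated by the variables. A basis of a free module is \emph{graded} if its elements are homogeneous for the total degree, and \emph{multigraded} if they are homogeneous for the $\Z^V$-grading.

Simplicial complexes are finite, and cohomology has coefficients in $k$ unless stated otherwise. For a complex $\Delta$ on $V$, we write $I_\Delta$ for its Stanley--Reisner ideal and $\Delta_U$ for the subcomplex induced on $U\subseteq V$. The ideal $I_\Delta$ is an edge ideal when $\Delta$ is flag.

\begin{constr}
\label{con:lin}
Let $I$ be a monomial ideal and $F$ the minimal multigraded free resolution of $S/I$. The complex $\lin F$ is the associated graded complex for the filtration of $F$ whose $l$th term is $\mm^{l-i}F_i$ in homological degree $i$; see \cite{EFS} and \cite[\S2]{IR}. Set $T_i=F_i/\mm F_i=\Tor_i^S(S/I,k)$. The differential of $\lin F$ is determined by the map
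\[
T_i\longrightarrow \mm F_{i-1}/\mm^2F_{i-1}=\bigoplus_{v\in V}x_v\otimes T_{i-1}
\]
induced by that of $F$. We denote its components by $\lambda_v\colon T_i\to T_{i-1}$.

For $i\geq1$, let $T^j_i$ be the part of $T_i$ of total degree $i+j-1$. The \emph{$j$-linear strand} of $I$ is the complex with terms $S\otimes_kT^j_i$ and differential $\sum_v x_v\otimes\lambda_v$. A graded basis of $F$ induces bases of the spaces $T^j_i$. In these, the matrix of $\lambda_v$ consists of the coefficients of $x_v$ in the matrix of the strand. By Nakayama's lemma, all bases of the $T^j_i$ arise in this way, and the multigraded ones arise from multigraded bases of $F$.
\end{constr}

\begin{defn}
Let $C$ be a subset of $k$. The $j$-linear strand \emph{can be written over $C$} if, in some graded basis, the matrices of all the maps $\lambda_v\colon T^j_i\to T^j_{i-1}$ with $i\geq2$ have entries in $C$.
\end{defn}

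Adjoining variables that do not occur in $I$ changes neither the $T^j_i$ nor the nonzero maps $\lambda_v$. If $k_0$ is the prime field of $k$, every strand can be written over $k_0$, because $F$ is obtained from a resolution over $k_0$ by extension of scalars. The main result of this section is that one cannot do with fewer scalars.

\begin{thm}
\label{thm:sets}
Let $j\geq3$, and let $C\subseteq k$ be a finite set with $|C|<|k_0|$. There is an edge ideal whose $j$-linear strand cannot be written over $C$.

In particular, the $3$-linear strands of all monomial ideals can be written over $\{0,1,-1\}$ if and only if $k$ has characteristic $2$ or $3$.
\end{thm}

We use the following description of the linear part.

\begin{rem}
\label{rem:katthan}
Let $I=I_\Delta$, let $j\geq 3$, and set $p=j-2$. By \cite[Theorem 1.1]{Ka}, which extends \cite[Theorem 3.2]{RW}, there are isomorphisms
\[
T^j_i\cong\bigoplus_{U\subseteq V,\ |U|=i+j-1}H^p(\Delta_U)
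\]
with the following properties. The summand indexed by $U$ is the component of multidegree $U$. On this summand $\lambda_v$ is zero if $v\notin U$. If $v\in U$ it is, up to sign, the restriction map $H^p(\Delta_U)\to H^p(\Delta_{U\setminus\{v\}})$.
\end{rem}

The next lemma converts a configuration of lines into a condition on coefficients.

\begin{lem}
\label{lem:cones}
Let $p\geq1$, and let $X$ be a complex on $n$ vertices with $\dim_kH^p(X)=d$. Let $L_1,\dots,L_r$ be subcomplexes such that $\wH^{p-1}(L_t)=0$ for each $t$, and such that the kernels $V_t$ of the maps $H^p(X)\to H^p(L_t)$ are distinct lines.

There is a complex $\Delta$ on $rn+r$ vertices with the following properties.
\begin{enumerate}
\item[(a)] If the $(p+2)$-linear strand of $I_\Delta$ can be written over $C$, then some isomorphism $H^p(X)\cong k^d$ takes each $V_t$ to a line spanned by a vector with entries in $C$.
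\item[(b)] If $X$ is flag and each $L_t$ is an induced subcomplex, then $\Delta$ is flag.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the vertex set of $X$. Take new vertices $v_1,\dots,v_r$, and let $\Delta'$ be the union of $X$ and the cones $v_t*L_t$. For $J\subseteq\{v_1,\dots,v_r\}$, the pair $(\Delta'_{Y\cup J},X)$ gives an exact sequence
\[
0=\bigoplus_{v_t\in J}\wH^{p-1}(L_t)\to H^p(\Delta'_{Y\cup J})\to H^p(X)\to\bigoplus_{v_t\in J}H^p(L_t)\,.
\]
Thus restriction to $X$ is an isomorphism
\begin{equation}
\label{eq:cap}
H^p(\Delta'_{Y\cup J})\cong\bigcap_{v_t\in J}V_t\,.
\end{equation}

Now replace each vertex of $X$ by $r$ copies. To be precise, set $E=Y\times\{1,\dots,r\}$ and $V=E\cup\{v_1,\dots,v_r\}$. Let $\pi\colon V\to Y\cup\{v_1,\dots,v_r\}$ be the projection on $E$ and the identity on the $v_t$. Define $\Delta$ to consist of the sets whose image under $\pi$ is a face of $\Delta'$. For each $U\subseteq V$ the map $\pi\colon\Delta_U\to\Delta'_{\pi(U)}$ is a homotopy equivalence. Indeed, any section $\iota$ of $U\to\pi(U)$ is simplicial, and $\iota\pi$ is contiguous to the identity.

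(a) Set $j=p+2$ and $i=|E|-p$. The summands of $T^j_i$ are indexed by the sets $U$ with $|U|=|E|+1$. For such a set, $J=U\setminus E$ is not empty, and $U$ misses exactly $|J|-1<r$ elements of $E$. Hence $\pi(U)=Y\cup J$. Distinct lines meet in zero, so \eqref{eq:cap} shows that $H^p(\Delta_U)=0$ unless $U=E\cup\{v_t\}$ for some $t$.

It follows from Remark~\ref{rem:katthan} that the image of $\lambda_{v_t}\colon T^j_i\to T^j_{i-1}$ is the line $V_t$ in the summand $H^p(\Delta_E)\cong H^p(X)$. Choose bases in which the strand is written over $C$. A nonzero column of the matrix of $\lambda_{v_t}$ spans $V_t$ and has entries in $C$. Finally, the $d$-dimensional subspace $H^p(X)$ of $T^j_{i-1}$ projects isomorphically onto some $d$ of the coordinates. This projection is the required isomorphism.

(b) A clique of $\Delta'$ contains at most one of the $v_t$. Its other vertices form a face of $X$. If the clique contains $v_t$, they are vertices of $L_t$, and so form a face of $L_t$. Hence $\Delta'$ is flag, and then so is $\Delta$.
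\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:sets}}]
There are an integer $d\geq2$ and distinct lines $V_1,\dots,V_r$ in $k^d$, defined over $k_0$, with $r>|C|^d$. When $k_0=\Q$ one can take $d=2$. When $k_0$ has $\ell$ elements, $k_0^d$ contains at least $\ell^{d-1}$ lines, and $\ell^{d-1}>|C|^d$ for large $d$.

Let $B$ be a triangulated wedge of $d$ circles, so that $H_1(B;\Z)=\Z^d$ and $H^1(B)=k^d$. For each $t$, choose finitely many classes in $H_1(B;\Z)$ whose common annihilator in $H^1(B)$ is $V_t$. Represent them by closed edge paths at the base point. This gives a wedge of polygons $P_t$ and a simplicial map $P_t\to B$ such that the kernel of $H^1(B)\to H^1(P_t)$ is $V_t$.

Form a simplicial mapping cylinder of $P_1\sqcup\dots\sqcup P_r\to B$; see \cite[\S2.C]{Ha}. Let $X$ be its barycentric subdivision, and let $L_t\subseteq X$ be the subdivided copy of $P_t$. Then $X$ is flag and homotopy equivalent to $B$, and the $L_t$ are connected induced subcomplexes. Thus the hypotheses of Lemma~\ref{lem:cones}, including those in (b), hold with $p=1$. Joining $X$ and the $L_t$ with a pair of points preserves these hypotheses and raises $p$ by one. We may therefore assume that they hold with $p=j-2$.

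The lemma provides an edge ideal. Vectors with entries in $C$ span at most $|C|^d<r$ lines, so its $j$-linear strand cannot be written over $C$.

For the last assertion, note that $\{0,1,-1\}$ is all of $k_0$ in characteristics $2$ and $3$, and has fewer elements than $k_0$ otherwise.
\end{proof}

Here is a counterexample to the conjecture that can be checked by hand.

\begin{ex}
\label{ex:eleven}
Let $X$ be the complex on $\{0,1,2,3,4,w\}$ with facets
\[
012,\quad 123,\quad 234,\quad 340,\quad 401,\quad 34w,\quad 0w\,.
\]
The first five form a M\"obius band, and $X$ is homotopy equivalent to a wedge of two circles. Let $\xi$ be the cochain with value $1$ on the oriented edges $3\to0$, $4\to0$, and $4\to1$, and with value $0$ on the other edges. Let $\eta$ have value $1$ on $w\to0$ and $0$ on the other edges. Both are cocycles. Their values on five polygons in $X$ are as follows:
\[
\begin{array}{c|l|c}
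 & \text{polygon} & (\xi,\eta)\\ \hline
L_1 & 0\to2\to4\to0 & (1,0)\\
L_2 & w\to0\to2\to3\to w & (0,1)\\
L_3 & w\to0\to3\to w & (-1,1)\\
L_4 & w\to0\to2\to4\to1\to3\to w & (1,1)\\
L_5 & w\to0\to3\to1\to4\to w & (-2,1)
\end{array}
\]
The first two rows show that $\xi,\eta$ is a basis of $H^1(X)$. Assume that the characteristic is not $2$ or $3$. Then the five vectors are pairwise independent, so the kernels $V_t$ of $H^1(X)\to H^1(L_t)$ are five distinct lines.

Let $\Delta'$ be the union of $X$ and five cones $v_t*L_t$; it has eleven vertices. In a multigraded basis, the matrix of the $3$-linear strand of $I_{\Delta'}$ has a column spanning $V_t$ for each $t$, by Remark~\ref{rem:katthan} and \eqref{eq:cap}. Vectors with entries in $\{0,\pm1\}$ span only four lines in $k^2$, so some other coefficient must occur. Lemma~\ref{lem:cones} gives the same conclusion for all graded bases, with $35$ variables.
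\end{ex}

\section{Ideals with linear quotients}
\label{sec:quotients}

A monomial ideal has \emph{linear quotients} if its minimal generators can be ordered $f_1,\dots,f_q$ so that each ideal $(f_1,\dots,f_{l-1}):f_l$ is generated by variables. If such an ideal is generated in degree $j$, its minimal resolution is linear over every field; see \cite{HT}. The resolution of the ideal then coincides with its $j$-linear strand.

\begin{thm}
\label{thm:quotients}
Let $k$ have characteristic zero, let $j\geq3$ and $m\geq2$, and set $n=(j+2)m+2$. There is a squarefree monomial ideal in $n$ variables, generated in degree $j$ and with linear quotients, that has the following property. If its $j$-linear strand is written with integers of absolute value at most $c$, then
\[
\log_2c\geq\frac{m^{j-1}-2}{4n}-2n\,.
\]
If the basis is multigraded, then one also has
\[
\log_2c\geq\frac{m^{j-1}-2}{4n}-(j-1)\log_2n\,.
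\]
\end{thm}

As $m$ grows, the second bound tends to infinity for each $j\geq3$, and the first does for each $j\geq4$.

The ideal is that of a complex whose cocycle equations carry out a computation: they double a given value $m^{j-1}$ times.

\begin{constr}
\label{con:W}
Set $p=j-2$ and $N=2^{m^{p+1}}$. The vertex set consists of two vertices $o,z$ and of the following disjoint \emph{layers}, where the subscripts of vertices run through $\Z/m$:
\[
\cA=\{a_s,a'_s\},\quad \cB=\{b_t\},\quad \cG=\{g_t\},\quad \cH=\{h_t\},\quad \cY_1,\dots,\cY_{p-1}\,.
\]
Each $\cY_l$ is a copy of $\Z/m$. There are $(j+2)m+2$ vertices in all.

A \emph{cell} is a word $(s,t,\alpha)\in(\Z/m)^{p+1}$, with $\alpha\in(\Z/m)^{p-1}$. We identify $\alpha$ with a set having one vertex in each $\cY_l$; it is empty when $p=1$.

List the cells so that consecutive ones differ in exactly one coordinate, the first is $(0,0,\dots,0)$, and the last is $(-1,0,\dots,0)$. The modular Gray code is such a list: the integer with base $m$ digits $\nu_p\cdots\nu_1\nu_0$ corresponds to the word $(\nu_p,\nu_{p-1}-\nu_p,\dots,\nu_0-\nu_1)$.

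For a cell $(s,t,\alpha)$, set $(a,e)=(a_s,a_s')$ if its position in the list is odd, and $(a,e)=(a'_s,a_s)$ if it is even. Set $b=b_t$, $g=g_t$, and $h=h_{s+t}$. We use the abbreviations
\[
uv=\{u,v\}\cup\alpha\qquad\text{and}\qquad uvw=\{u,v,w\}\cup\alpha\,.
\]
Each of the sets $ab$, $eb$, $ag$, $eg$, $ah$, $eh$, $bh$, and $gh$ determines the cell it comes from.

Next we single out an ordered family of sets $\sigma$ of cardinality $p+1$, called \emph{live}. To all but two of them we attach a set $\rho_\sigma\supset\sigma$ of cardinality $p+2$. The cells contribute one after the other, each giving six live sets in the order shown:
\[
\begin{array}{c|cccccc}
\sigma & ab & ag & bh & eg & eh & eb\\ \hline
\rho_\sigma & \text{bridge} & abg & abh & aeg & egh & ebh
\end{array}
\]
The \emph{bridge} is the union of $ab$ and the set $eb$ of the preceding cell. These two sets differ in exactly one vertex, and the two differing vertices lie in the same layer. The set $ab$ of the first cell has no $\rho_\sigma$.

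The first and last cells have the same $b$ and $\alpha$. Let $a^*$ be the vertex $a$ of the first cell and $e^*$ the vertex $e$ of the last; these are distinct. With this $b$ and $\alpha$, the last three live sets are $zb$, $a^*z$, and $e^*z$. The set $zb$ has no $\rho_\sigma$, and we put $\rho_{a^*z}=a^*bz$ and $\rho_{e^*z}=e^*bz$.

A live set has exactly one vertex in each $\cY_l$ and at most one in any layer. Moreover, the sets $bg$, $ah$, $ae$, and $gh$ of a cell are not live. It follows that
\begin{equation}
\label{eq:last}
\text{$\sigma$ is the last live set contained in $\rho_\sigma$.}
\end{equation}

Let $W$ be the simplicial complex with the following faces:
\begin{enumerate}
\item[(i)] all sets of cardinality at most $p+1$;
\item[(ii)] the sets $\sigma\cup\{o\}$, where $|\sigma|=p+1$, $o\notin\sigma$, and $\sigma$ is not live;
\item[(iii)] the sets $\rho_\sigma$.
\end{enumerate}
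\end{constr}

\begin{lem}
\label{lem:W}
There are an isomorphism $H^p(W)\cong k^2$ and sets $\tau_1,\dots,\tau_4$ of cardinality $p+2$ with the following properties. Each $W_{\tau_t}$ is the boundary of a simplex, and the kernels of the maps $H^p(W)\to H^p(W_{\tau_t})$ are spanned by
\[
(0,1),\quad(1,0),\quad(1,1),\quad(1,N)\,,
\]
respectively.
\end{lem}

\begin{proof}
The complex $W$ contains the $p$-skeleton of the full simplex. Hence each class in $H^p(W)$ has a unique representative $\psi$ that vanishes on all $p$-faces containing $o$. For existence, subtract from a cocycle the coboundary of its contraction with $o$. For uniqueness, note that a coboundary satisfies the cocycle equation on every set $\sigma\cup\{o\}$, whether or not this set is a face.

For such a cochain $\psi$, the equations from the faces (ii) say that $\psi$ vanishes on all sets that are not live. By \eqref{eq:last}, the equation from $\rho_\sigma$ expresses $\psi(\sigma)$ in terms of earlier live sets. So the classes correspond bijectively to the values of $\psi$ on the two live sets without a $\rho_\sigma$.

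Write $[uv]$ for the value of $\psi$ on the ordered simplex $(u,v,\alpha)$, with $\alpha$ in the order of the layers. The two free values are $x=[a^*b]$ and $y=[zb]$. If $uvw$ is one of the $\rho_\sigma$, its equation reads $[uv]+[vw]=[uw]$, since its other facets omit a vertex of $\alpha$. In each cell one has $[bg]=[ah]=[ae]=[gh]=0$. The five equations of the cell therefore give, in turn,
\[
[ag]=[ab],\quad[hb]=[ab],\quad[eg]=[ag],\quad[eh]=[eg],\quad[eb]=[eh]+[hb]\,.
\]
Thus $[eb]=2[ab]$. The equation from a bridge says that $[ab]$ equals the value $[eb]$ of the preceding cell. There are $m^{p+1}$ cells, so $[e^*b]=Nx$. The last two equations then give
\[
[a^*z]=x-y\qquad\text{and}\qquad[e^*z]=Nx-y\,.
\]

When $\sigma$ is live, $\tau=\sigma\cup\{o\}$ is not a face of $W$. So $W_\tau$ is the boundary of a simplex, and restriction to $H^p(W_\tau)\cong k$ is given by $\psi\mapsto\pm\psi(\sigma)$. Now take $\sigma$ to be $a^*b$, $zb$, $a^*z$, and $e^*z$.
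\end{proof}

We verify linear quotients by means of the following criterion.

\begin{lem}
\label{lem:criterion}
Let $X$ be a complex of dimension at most $p+1$ on a totally ordered vertex set, containing all sets of cardinality at most $p+1$. Assume that for each vertex $u$ the $(p+1)$-faces $\rho$ with $u<\min\rho$ can be listed as $\rho_1,\dots,\rho_q$, and that $p$-faces $\varphi_l\subset\rho_l$ can be chosen, so that
\[
\varphi_l\cup\{u\}\notin X\qquad\text{and}\qquad\varphi_l\not\subset\rho_{l'}\ \text{ for } l'>l\,.
\]
Then $I_X$ is generated in degree $p+2$ and has linear quotients.
\end{lem}

\begin{proof}
Consider a set $\rho\cup\{u\}$ of cardinality $p+3$ with least element $u$. Either $\rho\notin X$, or $\rho=\rho_l$ and $\varphi_l\cup\{u\}\notin X$. Thus the minimal non-faces have cardinality $p+2$. We identify them with the generators of $I_X$.

Order the generators by decreasing least element. Among those with least element $u$, put $\varphi_1\cup\{u\},\dots,\varphi_q\cup\{u\}$ first, in this order, and the others after them. Let $\gamma=\sigma\cup\{u\}$ be a generator with least element $u$, and let $J$ be the colon of the earlier generators by $\gamma$.

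Let $v>u$ be a vertex not in $\gamma$. If $\sigma\cup\{v\}\notin X$, this set is an earlier generator, so $x_v\in J$. Otherwise $\sigma\cup\{v\}=\rho_l$ for some $l$. Suppose that $\sigma\neq\varphi_l$. Then $\varphi_l\cup\{u\}$ precedes $\gamma$, for if $\sigma=\varphi_{l'}$, the inclusion $\varphi_{l'}\subset\rho_l$ forces $l<l'$. The only vertex of $\varphi_l\cup\{u\}$ outside $\gamma$ is $v$, so again $x_v\in J$. The $\varphi_l$ are distinct, so the remaining case $\sigma=\varphi_l$ occurs for at most one vertex $v_0$.

If $\gamma'$ is an earlier generator, $\gamma'\setminus\gamma$ is a nonempty set of vertices greater than $u$. Either it contains a vertex $v\neq v_0$, or it equals $\{v_0\}$. In both cases its monomial is divisible by a variable that lies in $J$.
\end{proof}

\begin{lem}
\label{lem:Wquotients}
The ideal $I_W$ is generated in degree $j$ and has linear quotients.
\end{lem}

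\begin{proof}
Order the vertices so that
\[
o<\cB<\cA<\cG<\cH<\cY_1<\dots<\cY_{p-1}<z\,.
\]
We check the hypothesis of Lemma~\ref{lem:criterion}. The faces to be listed do not contain $o$, so they are among the $\rho_\sigma$.

For $u=o$, list the $\rho_\sigma$ in the reverse of the order of the live sets, and choose $\sigma$ as the face of $\rho_\sigma$. The two conditions follow from (ii) and \eqref{eq:last}.

For $u\neq o$, use the table below. Its last column shows all the faces of type (iii), other than $\rho$, that contain $\varphi$. It is correct because $\varphi$ determines its cell, and because a facet of a bridge with at most one vertex in each layer is one of the two live sets that form the bridge.
\[
\begin{array}{c|c|c}
\rho & \varphi & \text{other faces}\\ \hline
a^*bz,\ e^*bz & a^*z,\ e^*z & \text{none}\\
abh & ah & \text{none}\\
egh & gh & \text{none}\\
aeg & eg & egh\\
ebh & eh & egh\\
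abg & ag & aeg\\
\text{bridge leaving a cell} & eb & ebh
\end{array}
\]
List the faces $\rho$ with $u<\min\rho$ row by row. Each face in the last column belongs to an earlier row, so the second condition holds. In the last four rows, the vertex of the other face that is not in $\varphi$ is $h$, $g$, $e$, and $h$, respectively. In each case it is greater than $\min\rho$, and so is not $u$. Hence $\varphi\cup\{u\}\notin W$.
\end{proof}

The last ingredient is the invariance of the cross-ratio.

\begin{lem}
\label{lem:cross}
Let $k$ have characteristic zero, and let $N\geq 2$ be an integer. Suppose that an automorphism of $k^2$ takes the lines spanned by $(0,1)$, $(1,0)$, $(1,1)$, and $(1,N)$ to lines spanned by integer vectors with entries of absolute value at most $c$. Then $N\leq4c^4$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_4$ be the integer vectors. The quotient
\[
\frac{\det(w_1,w_3)\det(w_2,w_4)}{\det(w_1,w_4)\det(w_2,w_3)}
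\]
is unchanged by automorphisms and by rescaling the $w_t$, so it equals $N$. Its denominator is a nonzero integer, and its numerator has absolute value at most $(2c^2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:quotients}}]
We take the ideal $I_W$, which has the required form by Lemma~\ref{lem:Wquotients}. The last term $T^j_{n-j+1}$ of its strand is $H^p(W)$, which has dimension two.

Fix one of the sets $\tau_t$ of Lemma~\ref{lem:W}, and compose the $n-j$ maps $\lambda_v$ with $v\notin\tau_t$. By Remark~\ref{rem:katthan}, the composite is, up to sign, the restriction
\[
H^p(W)\to H^p(W_{\tau_t})\subseteq T^j_1\,.
\]
Its matrix is a product of fewer than $n$ integer matrices with entries bounded by $c$. If these have at most $\beta$ rows and columns, the entries of the product are bounded by $(\beta c)^n$. The product has rank one. If $(r_1,r_2)$ is a nonzero row, its kernel is spanned by $(-r_2,r_1)$. Lemmas~\ref{lem:W} and~\ref{lem:cross} now give
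\[
2^{m^{j-1}}=N\leq4(\beta c)^{4n}\,.
\]
Each space $H^p(W_U)$ has dimension at most $\binom n{j-1}\leq2^n$, and there are $2^n$ sets $U$. So one can always take $\beta=4^n$. In a multigraded basis only one block of each matrix contributes to the product, and one can take $\beta=n^{j-1}$. The two inequalities follow.
\end{proof}

\section{Bounds on the coefficients}
\label{sec:bounds}

In this section $k=\Q$. The statements and proofs carry over to any field of characteristic zero.

\begin{defn}
Let $c_j(n)$ be the least integer $c\geq0$ such that the $j$-linear strand of every squarefree monomial ideal in $n$ variables can be written over $\{-c,\dots,c\}$.
\end{defn}

\begin{thm}
\label{thm:bounds}
Let $j\geq3$.
\begin{enumerate}
\item[(a)] For all $n\geq j$ one has $c_j(n)\leq(6j)^{\binom n{j-1}}$. This bound can be achieved with multigraded bases.
\item[(b)] If $m\geq2$ and $n\geq4(j+2)m+12$, then $c_j(n)\geq2^{(m^{j-1}-2)/4}$.
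\end{enumerate}
In particular, for fixed $j$ one has $\log c_j(n)=\Theta(n^{j-1})$ as $n\to\infty$.
\end{thm}

\begin{proof}
(a) Let $\Delta$ be a complex on $n$ vertices. Set
\[
p=j-2\,,\qquad f=\binom n{j-1}\,,\qquad M=f^{1/2}j^{f/2}\,.
\]
For a set of vertices $U$, let $\Lambda_U$ be the image of $H^p(\Delta_U;\Z)$ in $H^p(\Delta_U;\R)$. This is a lattice of rank at most $f$. Give the real cochains the Euclidean norm for which the faces are orthonormal, and give $H^p(\Delta_U;\R)$ the quotient norm. Restriction maps preserve the lattices and do not increase norms.

The matrix whose kernel is the space of $p$-cocycles has at most $f$ columns, and each of its rows has $j$ nonzero entries, all $\pm1$. By Hadamard's inequality its minors are bounded by $j^{f/2}$. By Cramer's rule the cocycles are therefore spanned by integer cocycles of norm at most $M$. Hence $\Lambda_U$ contains a spanning set of vectors of norm at most $M$.

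In the same way, the $p$-cycles are spanned by integer cycles of norm at most $M$, since each column of the boundary matrix has $j-1$ nonzero entries. A nonzero class in $\Lambda_U$ takes a nonzero integer value on one of these cycles. By the Cauchy--Schwarz inequality, its norm is at least $1/M$.

Choose for each $\Lambda_U$ a basis as in Lemma~\ref{lem:lattice}. It is also a basis of $H^p(\Delta_U;\Q)$. The restriction of a basis vector of $\Lambda_U$ lies in $\Lambda_{U\setminus\{v\}}$ and has norm at most $2^{f/2}M$. Its coordinates are thus integers of absolute value at most
\[
(3/2)^f\,2^{f}M^2=f\,(3j)^f\leq(6j)^f\,.
\]
By Remark~\ref{rem:katthan}, these are the coefficients of the strand, up to sign.

(b) Apply Lemma~\ref{lem:cones} to the complex $W$ of Construction~\ref{con:W} and the four $p$-spheres $L_t=W_{\tau_t}$ of Lemma~\ref{lem:W}. The resulting complex has $4(j+2)m+12$ vertices. If its $j$-linear strand can be written over $\{-c,\dots,c\}$, then Lemma~\ref{lem:cross} gives $2^{m^{j-1}}\leq4c^4$. For larger $n$, adjoin unused variables.
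\end{proof}

For ideals with a linear resolution, these estimates apply to all the differentials in the resolution of the ideal.

\begin{cor}
\label{cor:double}
Let $c(n)$ be the least $c$ such that, for every squarefree monomial ideal in $n$ variables that is generated in a single degree and has linear quotients, the minimal resolution can be written over $\{-c,\dots,c\}$. Then $\log\log c(n)=\Theta(n)$. The same holds with ``a linear resolution'' in place of ``linear quotients''.
\end{cor}

\begin{proof}
In degree one the resolution is a Koszul complex, and in degree two the coefficients $0$ and $\pm1$ suffice, by \cite{Ka}. In higher degrees Theorem~\ref{thm:bounds}(a) applies. Thus $c(n)\leq(6n)^{2^n}$ for either class of ideals.

For the lower bound, apply Theorem~\ref{thm:quotients} with $m=3$ and $j=\lfloor(n-8)/3\rfloor$. The ideal involves $3j+8\leq n$ variables, so for large $n$ one has
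\[
\log_2c(n)\geq\frac{3^{j-1}-2}{4n}-2n\,.
\]
The right-hand side grows exponentially with $n$.
\end{proof}

\begin{rem}
Two points are left open by these results. For ideals with linear quotients generated in a fixed degree $j$, Theorems~\ref{thm:quotients} and~\ref{thm:bounds} place the logarithm of the worst multigraded coefficient between constant multiples of $n^{j-2}$ and $n^{j-1}$; we do not know its exact order. Also, for cubic ideals with linear quotients our lower bound is unbounded only for multigraded bases.
\end{rem}

\appendix

\section{Reduced bases}

The following consequence of lattice reduction is used in the proof of Theorem~\ref{thm:bounds}.

\begin{lem}
\label{lem:lattice}
Let $\Lambda$ be a lattice of full rank in a Euclidean space of dimension $r\leq f$. Assume that $\Lambda$ contains $r$ linearly independent vectors of norm at most $M$, and that each nonzero vector of $\Lambda$ has norm at least $1/M$. Then $\Lambda$ has a basis $b_1,\dots,b_r$ such that the following statements hold.
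\begin{enumerate}
\item[(a)] One has $\|b_i\|\leq2^{f/2}M$ for each $i$.
\item[(b)] If $w=\sum_ic_ib_i$, then $|c_i|\leq(3/2)^f\,2^{f/2}M\,\|w\|$ for each $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis that is reduced in the sense of Lenstra, Lenstra, and Lov\'asz~\cite[\S1]{LLL}, and let $b_1^*,\dots,b_r^*$ be its Gram--Schmidt orthogonalization. Then
\[
b_i=b_i^*+\sum_{l<i}\mu_{il}b_l^*\quad\text{with}\quad|\mu_{il}|\leq\tfrac12\,,\qquad\text{and}\qquad\|b_{l+1}^*\|^2\geq\tfrac12\|b_l^*\|^2\,.
\]

(a) By \cite[Proposition (1.12)]{LLL}, for any linearly independent vectors $y_1,\dots,y_r$ in $\Lambda$ one has $\|b_i\|^2\leq2^{r-1}\max_l\|y_l\|^2$.

(b) Since $b_1^*=b_1$, one has $\|b_l^*\|\geq2^{-f/2}/M$ for each $l$. The coordinate of $w$ along $b_l^*$ is $c_l+\sum_{i>l}\mu_{il}c_i$. Its absolute value is therefore at most $K=2^{f/2}M\|w\|$, so that
\[
|c_l|\leq K+\tfrac12\sum_{i>l}|c_i|\,.
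\]
Descending induction on $l$ yields $|c_l|\leq(3/2)^{r-l}K$.
\end{proof}

\end{document}
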